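# Exact onset and optimal scaling of light localization in Vogel spirals open to three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-lived Gaussian modes of a planar Vogel spiral have been observed to persist when the surrounding cavity ceases to be two dimensional. We prove, for resonant point dipoles on the golden-angle spiral, that such modes need no cavity at all. In three-dimensional free space, a finite fraction of the $N$ resonances have widths of order $e^{-c\sqrt N}$, and no uniformly separated planar array of comparable diameter has a better scaling. This regime sets in exactly at the optical density $\rho\lambda^2=2$, below which every width exceeds $c/N$. The proof covers $2<\rho\lambda^2\le11$ and $\rho\lambda^2\ge14$. In the first range it also covers every parallel-plate cavity higher than $0.6\rho^{-1/2}$. We derive the radii, Gaussian profiles and level spacings of the modes.

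## I. Introduction

Confining light by interference is hardest in three dimensions (3D). Random ensembles of point dipoles show no Anderson localization [1], and localization in disordered metal aggregates has been reported only recently [2]. Ordered planar arrays have subradiant modes, but the decay rates found for them fall as powers of the number $N$ of scatterers, at best as $N^{-5}$ in Ref. [3]. Exponential suppression is known for one-dimensional closed chains [4].

Vogel spirals offer another route. Liew *et al.* computed ring-shaped band-edge modes in two dimensions (2D) and attributed them to the varying local spacing [5]. Sgrignuoli *et al.* diagonalized the 3D Green's matrix for up to 4000 dipoles and found a Thouless conductance below one for $\rho\lambda^2\gtrsim3.5$ [6]. Prado *et al.* found numerically that the longest-lived modes are on average Gaussian [7]. Razo-López *et al.* observed Gaussian modes with 390 cylinders, and showed that they survive when the cavity height is raised from 13 to 17 mm, beyond the 2D cutoff [8]. Localization landscapes now predict the positions of modes in open dipole arrays [9]. To our knowledge, neither the existence of the spiral modes at large $N$, nor their lifetime law, nor their threshold has been derived.

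In this article we establish all three within the dipole model of Ref. [6], extended to a cavity of arbitrary height. Two known ideas enter. The spiral is locally a lattice, which becomes square on a geometric sequence of circles [10–12], and a smooth mode envelope suppresses radiation [13]. We show that each large circle of this sequence traps a number of modes proportional to the area it encloses, with exponentially small loss. We then prove lower bounds on the loss which make both the scaling and the onset sharp.

## II. Theoretical setup

Lengths are in units of $\rho^{-1/2}$, where $\rho$ is the planar density. With $\varphi=(1+\sqrt5)/2$, the scatterers $\mathbf r_n$ have polar coordinates
$$r_n=\sqrt{n/\pi},\qquad \theta_n=2\pi n/\varphi^2,\qquad 1\le n\le N .$$
The sample radius is $R=\sqrt{N/\pi}$, and $k=2\pi/\lambda$ is the resonant wave number.

Dipoles normal to the plane decouple from the in-plane ones. Their resonances are the eigenvalues $z=E-i\gamma$ of the matrix
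$$H_{nn'}=V(|\mathbf r_n-\mathbf r_{n'}|)\quad(n\ne n'),\qquad H_{nn}=i\,\mathrm{Im}V(0).$$
In free space,
$$V(r)=e^{ikr}\,(1-ikr-k^2r^2)/r^3,$$
so that $-3H/2k^3$ is the normal block of the dyadic Green's matrix of Ref. [6]. For dipoles on the lower of two perfectly conducting plates a distance $h$ apart,
$$V(r)=-\frac{i\pi}{2h}\sum_{j\in\mathbb Z}k_j^2H_0^{(1)}(k_jr),\qquad k_j^2=k^2-(j\pi/h)^2 .$$
We write $h=\infty$ for free space. Up to contact terms, the planar Fourier transform of $V$ is
$$\hat V(q)=-2\pi q^2\coth(\kappa h)/\kappa,\qquad \kappa=\sqrt{q^2-k^2}, \tag{1}$$
with the hyperbolic factor absent when $h=\infty$.

We use two properties of these kernels. First, they are holomorphic and satisfy
$$|V(r)|\le Ce^{k|\mathrm{Im}\,r|}\qquad(|\arg r|\le\pi/4,\ |r|\ge1/2). \tag{2}$$
Second, with $\hat\psi(q)=\sum_n\psi_ne^{-iq\cdot\mathbf r_n}$, the radiated power is
$$-\mathrm{Im}\langle\psi,H\psi\rangle=\int_{|q|\le k}|\hat\psi|^2\,dP, \tag{3}$$
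where $P$ is a finite positive measure. In free space $dP=q^2d^2q/(2\pi\sqrt{k^2-q^2})$.

Throughout, $c$ and $C$ are positive constants that may depend on $k$ and $h$, but not on $N$ or on the ring considered.

## III. Ring modes in the Vogel spiral

The spiral is asymptotically a square lattice at the radii
$$\ell_p=\frac{\varphi^{p+1/2}}{2\pi\,5^{1/4}},\qquad p=1,2,\dots$$
In radial and azimuthal components, this lattice $\Lambda$ has the orthonormal basis
$$e_1=5^{-1/4}(\varphi^{-1/2},\varphi^{1/2}),\qquad e_2=5^{-1/4}(\varphi^{1/2},-\varphi^{-1/2}).$$
At radius $\ell_pe^{t/2}$, a lattice vector $b$ has the squared length $|b|_t^2=e^{-t}b_1^2+e^tb_2^2$ (Appendix A). The local dispersion relation is therefore
$$\mathcal E(t,q)=i\,\mathrm{Im}V(0)+\sum_{b\in\Lambda\setminus0}V(|b|_t)e^{iq\cdot b}, \tag{4}$$
summed with smooth cutoffs.

The zone corner $M=\pi(e_1+e_2)$ lies outside the light cone exactly when $k<\pi\sqrt2$, that is, when $\rho\lambda^2>2$. In that case $\mathcal E$ is real and analytic near $(0,M)$ (Appendices B and D). It is invariant under a quarter turn about $M$ combined with $t\to-t$. This symmetry removes the linear terms and the mixed quadratic terms, so
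$$\mathcal E=E_0+\tfrac12A|q-M|^2+\tfrac12Bt^2+\dots \tag{5}$$
Radial motion is trapped when the two curvatures have the same sign. Appendix D proves that
$$AB>0\quad\text{if}\quad\begin{cases}2<\rho\lambda^2\le11\ \text{ and }\ 0.6\le h\le\infty,\ \text{ or}\\ \rho\lambda^2\ge14\ \text{ and }\ h=\infty.\end{cases} \tag{6}$$

**Theorem 1.** *Assume $\rho\lambda^2>2$ and $AB>0$, and fix $0<w\le1/10$. There is $c>0$ such that, for all large $\ell=\ell_p$ and all $N\le e^{c\ell}$ with $R\ge(1+w)\ell$, there are at least $c\ell^2$ vectors $\psi_{m\nu}$ and real numbers $E_{m\nu}$ with the following properties.*

*(i) The vectors are supported in the annulus $|r-\ell|\le w\ell$, are orthonormal up to $e^{-c\ell}$, and satisfy $\|(H-E_{m\nu})\psi_{m\nu}\|\le e^{-c\ell}$. Their electromagnetic field is at most $e^{-c\ell}$ at every point of space farther than $w\ell$ from the circle $r=\ell$.*

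*(ii) They can be matched one-to-one with eigenvalues $z_{m\nu}$ of $H$, counted with multiplicity, so that $|z_{m\nu}-E_{m\nu}|\le e^{-c\ell}$. Each $\psi_{m\nu}$ is within $e^{-c\ell}$ of the invariant subspace of the eigenvalues lying that close to $E_{m\nu}$.*

*(iii) For fixed $\nu$ and integers $m$ with $|m-\ell M_2|\le\sqrt\ell$, up to an error of norm $o(1)$,*
$$|\psi_{m\nu}(n)|=\frac{|h_\nu(u_n/W)|}{\sqrt{2\pi\ell W}},\qquad u_n=\frac{r_n^2-\ell^2}{2\ell},\qquad W^2=\frac\ell2\sqrt{\frac AB},$$
*where $h_\nu$ is the normalized Hermite function. Moreover $E_{m0}\to E_0$ and*
$$E_{m\nu}-E_{m0}=\nu\Omega/\ell+o(1/\ell),\qquad \Omega=2\,\mathrm{sgn}(A)\sqrt{AB}.$$

The proof is in Appendix B. Since $u_n\simeq r_n-\ell$, the modes with $\nu=0$ are Gaussian rings whose width grows as the square root of their radius.

By Eq. (3), the evolution $e^{-iH\tau}$ is a contraction. Duhamel's formula then gives
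$$\|e^{-iH\tau}\psi_{m\nu}-e^{-iE_{m\nu}\tau}\psi_{m\nu}\|\le\tau e^{-c\ell},$$
so the energy remains on the ring for an exponentially long time.

The proof is unchanged if scatterers outside the annulus are removed, detuned or made absorbing. If they all absorb at a rate $\gamma_a>0$, energy balance shows that the exact eigenvectors belonging to the $z_{m\nu}$ have weight at most $e^{-c\ell}/\gamma_a$ outside the annulus.

## IV. Scaling analysis

Let $\gamma_{\min}$ be the smallest resonance width in free space.

**Theorem 2.** *(i) For the golden-angle spiral with $\rho\lambda^2<2$, one has $\gamma_{\min}\ge c/N$.*

*(ii) For any planar array in a disk of radius $R\ge1$, one has $\gamma_{\min}\ge e^{-CR}$, where $C$ depends only on $k$ and on a lower bound for the spacing.*

*Both bounds also hold for the full $3N\times3N$ dyadic matrix.*

The proof is in Appendix C. Every large spiral contains a ring with $1.1\ell_p\le R<1.1\varphi\ell_p$. Applying Theorem 1 to this ring gives our main result:
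$$\boxed{\begin{aligned}&\gamma_{\min}\ge c/N&&\text{for }\rho\lambda^2<2,\\ &e^{-C\sqrt N}\le\gamma_{\min}\le e^{-c\sqrt N}&&\text{for }2<\rho\lambda^2\le11\text{ or }\rho\lambda^2\ge14.\end{aligned}} \tag{7}$$
The second line holds for all large $N$, and at least $cN$ resonances have widths within these bounds.

Following Ref. [6], define the Thouless conductance $g$ of a fixed frequency interval $I$ as the harmonic mean of its widths divided by its mean level spacing. If $\gamma_I$ is the smallest width in $I$, then $\gamma_I\le g|I|\le N^2\gamma_I$. Hence, in the second regime of Eq. (7) and for any bounded open interval containing $E_0$,
$$-CR\le\ln g\le-cR .$$
This is the size dependence of an insulator. For $\rho\lambda^2<2$, in contrast, $g\ge c/R^2$ in every interval that contains resonances. The value $3.5$ of Ref. [6] is compatible with this, since it marks the crossing $g=1$ in samples of moderate size.

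## V. 2D/3D transition

In a cavity, the second transverse mode starts to propagate at $h=\lambda/2$. This only adds a singularity to Eq. (1) inside the light cone. The ring modes sample $\hat V$ at $|q|\ge\pi\sqrt2$, where it is analytic in $h$.

Thus $E_0$, $W$ and $\Omega$ pass smoothly through every cutoff. By Eq. (D1), the coefficients in Eq. (5) approach their free-space values with errors $O(h^2e^{-2h\sqrt{2\pi^2-k^2}})$, apart from a frequency shift common to all modes.

The two cavities of Ref. [8] have $h\approx1.05$ and $1.37$. The Gaussian windows at 8.3 and 11.2 GHz have $\rho\lambda^2\approx8.5$ and $4.7$. All these values lie in the range (6). The comparison is qualitative, because the cylinders are not point dipoles and our estimates are asymptotic.

## VI. Conclusion

We have proved that the golden-angle spiral supports an extensive number of exponentially long-lived ring resonances, both in cavities above cutoff and in open 3D space. In free space their onset is exactly $\rho\lambda^2=2$, and their lifetime scaling is optimal up to the constant in the exponent.

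Our proof leaves out the point $\rho\lambda^2=2$ and a closed interval inside $11<\rho\lambda^2<14$ on which $AB\le0$. It does not show that every mode in a frequency window is localized, and it does not exclude mixing between modes whose frequencies agree to exponential accuracy.

## Appendix A: Local lattice of the spiral

Put $\ell=\ell_p$ and $\epsilon=1/\ell$. Introduce the area-preserving coordinates
$$r=\ell\sqrt{1+2\epsilon u},\qquad\theta=(-1)^p\epsilon v,$$
with $v$ defined modulo $2\pi\ell$. On this cylinder the sites $b_n=(u_n,v_n)$ form the part $1\le n\le N$ of a translate of the unit-density lattice
$$\Lambda_p=\big\{\big(j/2\pi\ell,\ (-1)^p2\pi\ell(j\varphi^{-2}-j')\big):j,j'\in\mathbb Z\big\}.$$
The Fibonacci pairs $(j,j')=(F_p,F_{p-2})$ and $(F_{p+1},F_{p-1})$ give a basis. By Binet's formula and the identity $F_p\varphi^{-2}-F_{p-2}=(-\varphi)^{-p}$, this basis equals $e_1,e_2$ up to $O(\epsilon^2)$.

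Write $x=\epsilon u$, $\varrho=\sqrt{1+2x}$ and $\varrho'=\sqrt{1+2x+2\epsilon b_1}$. The physical distance $d(x,b)$ between $(u,v)$ and $(u,v)+b$ satisfies
$$d^2=\frac{4b_1^2}{(\varrho+\varrho')^2}+4\ell^2\varrho\varrho'\sin^2\frac{\epsilon b_2}2=|b|_t^2+O(\epsilon|b|^3), \tag{A1}$$
where $e^t=1+2x$. This holds also for small complex $x$ and $\epsilon b$.

Every large radius equals $\ell_pe^{t/2}$ for some $p$ and some $|t|\le\ln\varphi$. Distant patches of fixed size therefore approach patches of these stretched lattices, uniformly. In particular, the sites are uniformly separated.

We need the covering radius of the stretched lattices. In the metric $|\cdot|_t$, the basis has squared lengths $\cosh t\pm\sinh t/\sqrt5$ and a scalar product of modulus $a=2|\sinh t|/\sqrt5\le1/\sqrt5$. Cutting each cell along its shorter diagonal gives triangles of squared circumradius
$$\tfrac12(1+a^2)\big(\sqrt{1+5a^2/4}-a\big)\le\tfrac12(1+a^2)(1-a/2)\le\tfrac12 .$$
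Each point of a triangle is within the circumradius of a vertex. The reciprocal lattice is the same lattice, rotated and multiplied by $2\pi$. Hence, for $|t|\le\ln\varphi$,
$$\text{every wave vector is within }\pi\sqrt2\text{ of the reciprocal lattice.} \tag{A2}$$

## Appendix B: Proof of Theorem 1

Put $\eta=(\pi\sqrt2-k)/5$. We choose small constants $c_0,\delta,\delta_1,\sigma,\mu_0$ in this order, with $\delta_1\ll w$, and then take $p$ large. A quantity is *negligible* if it is $O(e^{-c\ell})$ uniformly in $N$, the site and the mode.

### 1. An estimate for lattice sums

We use cutoffs of Ehrenpreis type [14]. Fix a smooth, radial, compactly supported probability density whose directional derivatives have $L^1$ norm at most $\eta/2$. Convolving a function with values in $[0,1]$ with $n$ copies of this density widens its transition region by $O(n)$. It also gives $|\partial_e^i\chi|\le(\eta/2)^i$ for all unit vectors $e$ and all $i\le n$.

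Starting from dilates of fixed smooth functions, we obtain two kinds of cutoff:

- a radial $\chi_D(b)$, equal to 1 for $|b|\le D$ and 0 for $|b|\ge2D$, with $n=\lfloor c_0D\rfloor$;
- a function $\chi(u)$, equal to 1 for $|x|\le\delta_1$ and 0 for $|x|\ge2\delta_1$, with $n=\lfloor c_0\delta_1\ell\rfloor$.

**Lemma.** *Let $\phi$ be smooth, with compact support of area $\Sigma$, and let $|\partial_e^i\phi|\le2\eta^i$ for $i\le n$, where $n\ge3$. Let $F$ be smooth near this support. Suppose that, for $b$ in the support, $F(b+\zeta e)$ is holomorphic in $|\zeta|\le n/k$ and bounded by $F_*e^{(k+\eta)|\zeta|}$. Then, for real $q$ with $|q-M|\le\eta$,*
$$\Big|\sum_b\phi(b)F(b)e^{iq\cdot b}\Big|\le CF_*\Sigma\,n\Big(\frac{k+2\eta}{k+3\eta}\Big)^n .$$
*The sum runs over a translate of $\Lambda$ or $\Lambda_p$. For $\Lambda_p$ it may be taken on the cylinder if $q_2\in\epsilon\mathbb Z$.*

*Proof.* Cauchy's estimate on the circle of radius $i/(k+\eta)$, with Stirling's bound, gives $|\partial_e^iF|\le3nF_*(k+\eta)^i$. Leibniz's rule then gives $|\partial_e^n(\phi F)|\le6nF_*(k+2\eta)^n$.

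Apply Poisson summation. In the term with reciprocal vector $G$, integrate by parts $n$ times along $q+G$. Since $|q+G|\ge k+3\eta$ for all $G$, we have $\sum_G|q+G|^{-n}\le C(k+3\eta)^{-n}$. ∎

We will combine the lemma with Eq. (2) and the inequality
$$|\mathrm{Im}\sqrt{Z\cdot Z}|\le|\mathrm{Im}Z| \tag{B1}$$
for complex vectors $Z$. It follows from $2(\mathrm{Im}\sqrt{Z\cdot Z})^2=|Z\cdot Z|-\mathrm{Re}\,Z\cdot Z$.

### 2. The local band

Let $D_*$ be a power of 2 in $(\delta\ell/2,\delta\ell]$, and set
$$a_p(x,q)=i\,\mathrm{Im}V(0)+\sum_{b\in\Lambda_p\setminus0}\chi_{D_*}(b)V(d(x,b))e^{iq\cdot b}.$$
Take complex $x,q$ with $|x|\le\delta$ and $|q-M|\le2\delta$. Split the cutoff into a fixed central piece and dyadic shells $\chi_{2D}-\chi_D$.

On a shell, Eq. (A1) gives $d=\sqrt{b\cdot b}+O(\delta D)$, even after complex displacements of size $D/10$. The lemma therefore applies at the wave vector $M$ to $F=V(d)e^{i(q-M)\cdot b}$, with $F_*=Ce^{C\delta D}$. For small $\delta$, the shell contributes at most $Ce^{-c_1D}$, with $c_1$ independent of $\delta$.

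Thus $a_p$ is holomorphic and bounded uniformly in $p$. The same argument proves that Eq. (4) converges to a holomorphic function.

Now compare the two sums. Shells with $D>c_1^{-1}\ln\ell$ contribute $O(\epsilon)$ to each. In the other shells, corresponding terms differ by $O(\epsilon D^2e^{C\delta D})$. For small $\delta$ we obtain
$$a_p(x,q)=\mathcal E(\ln(1+2x),q)+O(\epsilon^{3/4}). \tag{B2}$$

### 3. Trial functions

Let $L=\lfloor\sigma\ell\rfloor$ and $f_\nu(u)=W^{-1/2}h_\nu(u/W)$. Let $\mathcal F_L$ be the span of $f_0,\dots,f_L$. Mehler's formula gives $\sum_\nu3^{-\nu}h_\nu(s)^2\le e^{-s^2/2}$. Hence every normalized $f\in\mathcal F_{2L}$ and its unitary Fourier transform satisfy
$$|f(u)|\le W^{-1/2}3^Le^{-u^2/4W^2},\qquad|\hat f(\xi)|\le W^{1/2}3^Le^{-W^2\xi^2/4}. \tag{B3}$$
Since $W^2\propto\ell$ and $\sigma\ll\delta_1^2$, the tails $|x|\ge\delta_1$ and $|\xi|\ge\delta_1$ are negligible.

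For each integer $m$ such that $\mu=m\epsilon-M_2$ obeys $|\mu|\le\mu_0$, define
$$(J_mf)_n=(2\pi\ell)^{-1/2}\chi(u_n)f(u_n)e^{iq_m\cdot b_n},\qquad q_m=(M_1,m\epsilon).$$
For normalized $f,f'\in\mathcal F_{2L}$,
$$\langle J_mf,J_{m'}f'\rangle=\delta_{mm'}\langle f,f'\rangle+\text{negligible}. \tag{B4}$$
To see this, drop $\chi$ using Eq. (B3) and apply Poisson summation on the cylinder. The $v$ integral selects $G_2=(m'-m)\epsilon$. The vector $G=0$ gives the main term. All other selected vectors have $|G_1|\ge5$, and by Eq. (B3) each contributes at most $C9^Le^{-W^2G_1^2/8}$.

### 4. Distant sources

Let $f\in\mathcal F_L$ be normalized. Up to a negligible error, $J_mf$ is a superposition of the waves $\chi e^{iq\cdot b}$ with $q=q_m+(\xi,0)$ and $|\xi|\le\delta_1$.

Take $n=\lfloor c_0\delta_1\ell\rfloor$. A complex displacement $\zeta e$ with $|\zeta|\le n/k$ moves the physical position $\mathbf r(b)$ of a source by at most $(1+C\delta_1)|\zeta|$. By Eqs. (2) and (B1), the lemma applies to $F=e^{-iq'\cdot\mathbf r(b)}$ for $|q'|\le k$. It also applies to $F=V(|\mathbf r(b)-\mathbf r'|)$ whenever the real distance is at least $\delta_1\ell/2$. The other components of the dipole field, on or off the plane, obey the same bounds.

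The following are therefore negligible:

(a) the transform $\widehat{J_mf}(q')$ for $|q'|\le k$;

(b) the field of $J_mf$ at distance at least $\delta_1\ell/2$ from the support of $\chi$, which includes $(HJ_mf)_n$ for $|x_n|\ge3\delta_1$;

(c) for $|x_n|\le3\delta_1$, the part of $(HJ_mf)_n$ weighted by $1-\chi_{D_*}(b-b_n)$.

In (c) the lemma is used with $\phi=\chi(1-\chi_{D_*})$.

### 5. Reduction to one dimension

For $|x_n|\le3\delta_1$, remove $\chi$ from the remaining part of $(HJ_mf)_n$ using Eq. (B3). What is left is
$$\frac{e^{iq_m\cdot b_n}}{2\pi\sqrt\ell}\int a_p\big(x_n,q_m+(\xi,0)\big)\hat f(\xi)e^{i\xi u_n}d\xi .$$
Expand $a_p=\sum a_{ij}x^i\xi^j$, where $|a_{ij}|\le C\delta^{-i-j}$, and truncate at total degree $L$. For $|\xi|\le3\delta_1$ the error is $O(2^{-L})$. For larger $|\xi|$, the function $a_p$ is $O(\ell^2)$ and the polynomial is $O(Le^{L\xi^2/\delta^2})$. By Eq. (B3), both contribute negligibly there.

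With $X=\epsilon u$ and $Y=-i\partial_u$, we conclude that at every site
$$HJ_mf=J_mTf+\text{negligible},\qquad T=\sum_{i+j\le L}a_{ij}X^iY^j. \tag{B5}$$
Here we reinserted $\chi$, which is allowed because $T$ maps $\mathcal F_L$ boundedly into $\mathcal F_{2L}$. Indeed, $X$ and $Y$ are $\sqrt\epsilon$ times fixed combinations of ladder operators. A monomial of degree $j\le L$, in any order, thus has norm at most $(C\sigma)^{j/2}$ on $\mathcal F_L$.

This bound survives conjugation by $e^{\mathcal N}$, where $\mathcal Nf_\nu=\nu f_\nu$, because conjugation multiplies each ladder operator by $e^{\pm1}$.

Let $\Pi$ project onto $\mathcal F_L$. Equations (3), (B4), (B5) and statement (a) show that the anti-Hermitian part of $\Pi T\Pi$ is negligible.

### 6. Exponentially accurate modes

Assume $\Omega>0$; otherwise apply this step to $-T$. Our choice of $W$ gives $\frac12AY^2+2BX^2=\epsilon\Omega(\mathcal N+\frac12)$. By Eqs. (5) and (B2),
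$$T=a_{00}+\epsilon\Omega(\mathcal N+\tfrac12)+U .$$
The linear coefficients of $U$ are $O(\mu^2+\epsilon^{3/4})$, and its quadratic coefficients are $O(|\mu|+\epsilon^{3/4})$. The Hermitian part $U'$ of $\Pi U\Pi$ therefore satisfies
$$\|U'\|,\ \|e^{\mathcal N}U'e^{-\mathcal N}\|\le C\big[(\mu_0+\epsilon^{3/4})\sigma^{1/2}+\sigma^{3/2}\big]\le\Omega\sigma/100 .$$

Let $\phi_\nu$ be orthonormal eigenvectors of $\epsilon\Omega(\mathcal N+\frac12)+U'$ on $\mathcal F_L$, with increasing eigenvalues $\lambda_\nu$. For $\nu\le L/100$, the min-max principle gives $\lambda_\nu\le0.03\,\Omega\sigma$.

We now use a weighted estimate of Combes–Thomas type [15]. The vector $\Phi=e^{\mathcal N}\phi_\nu$ solves
$$[\epsilon\Omega(\mathcal N+\tfrac12)-\lambda_\nu]\Phi=-e^{\mathcal N}U'e^{-\mathcal N}\Phi .$$
On the subspace $\mathcal N>L/10$ the bracket exceeds $0.06\,\Omega\sigma$. That part of $\Phi$ thus has norm at most $\|\Phi\|/6$, and so $\|\Phi\|\le2e^{L/10}$. Consequently, the part of $\phi_\nu$ with $\mathcal N>L/2$ has norm at most $2e^{-2L/5}$.

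The rest of $\phi_\nu$ can leave $\mathcal F_L$ only through monomials of degree above $L/2$, and these contribute $O(2^{-L/2})$ to $T$. Hence $(T-E_{m\nu})\phi_\nu$ is negligible, where $E_{m\nu}=\mathrm{Re}\,a_{00}+\lambda_\nu$.

Set $\psi_{m\nu}=J_m\phi_\nu$. There are at least $c\ell^2$ such vectors, and all entries of $(H-E_{m\nu})\psi_{m\nu}$ are negligible. Decreasing $c$ absorbs any fixed power of $N\le e^{c\ell}$. Together with Eq. (B4) and statement (b), this proves (i).

For (iii), let $|\mu|\le\sqrt\epsilon$. The coefficient bounds give $\|U'f\|\le\frac12\epsilon\Omega\|(\mathcal N+\frac12)f\|$ on $\mathcal F_L$, and $U'f_\nu=o(\epsilon)$ for fixed $\nu$. By min-max, $\lambda_\nu/\epsilon\le\Omega(\nu+\frac12)+o(1)$.

The first bound keeps $\lambda_\nu$ positive and $\|\mathcal N\phi_\nu\|$ bounded, so the $\phi_\nu$ are precompact as $p\to\infty$. By the second, their limits are orthonormal eigenvectors of $\Omega(\mathcal N+\frac12)$, with eigenvalues $\lim\lambda_\nu/\epsilon$. Induction on $\nu$ identifies these limits with the $f_\nu$, up to phases. This proves (iii).

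### 7. Exact resonances

It remains to pass from approximate modes to resonances, a problem treated for wave equations in Ref. [16]. For matrices we use the triangularization argument of Davies and Simon [17].

Choose any subfamily $(\psi_i,E_i)$ and put $\Delta=e^{-c\ell}$. Let $\mathcal S$ be the invariant subspace of the eigenvalues within $\Delta$ of some $E_i$, and let $\Pi'$ project orthogonally onto $\mathcal S^\perp$. The compression $H'$ of $H$ to $\mathcal S^\perp$ carries the other eigenvalues. It satisfies $\mathrm{Im}H'\le0$ and $\Pi'H=H'\Pi'$.

The matrix $\mathcal R=(H'-E_i)^{-1}$ has $\mathrm{Im}\,\mathcal R\ge0$. In a Schur basis it is triangular, with diagonal entries of modulus at most $1/\Delta$. Positivity of the $2\times2$ minors of $\mathrm{Im}\,\mathcal R$ bounds the other entries by $2/\Delta$. Hence
$$\|\Pi'\psi_i\|\le(2N/\Delta)\,\|(H-E_i)\psi_i\| .$$
For $c$ small enough, the right side is below $e^{-2c\ell}$. The projections of the $\psi_i$ onto $\mathcal S$ are then linearly independent, so $\dim\mathcal S$ is at least the size of the subfamily. Hall's marriage theorem supplies the matching in (ii), and one-element subfamilies give its last assertion. ∎

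## Appendix C: Proof of Theorem 2

For a normalized eigenvector, Eq. (3) gives
$$\gamma\ge\frac1{2\pi k}\int_{|q|\le k}q^2|\hat\psi|^2d^2q. \tag{C1}$$
Write $\|\hat\psi\|_k$ for the $L^2$ norm on this disk.

**Part (i).** Choose $\pi\sqrt2<k_1<k$. Take a smooth radial $\hat F$ with values in $[0,1]$, equal to 1 for $|q|\le\pi\sqrt2$ and 0 for $|q|\ge k_1$. On each stretched lattice, the matrix $F(\mathbf r-\mathbf r')$ has the symbol $\sum_G\hat F(q+G)$. By Eq. (A2), this symbol is at least 1.

On the spiral, use a smooth partition $\sum_a\phi_a^2=1$ at scale $D$. The matrix $F-\sum_a\phi_aF\phi_a$ has entries
$$\tfrac12F(\mathbf r_n-\mathbf r_{n'})\sum_a[\phi_a(\mathbf r_n)-\phi_a(\mathbf r_{n'})]^2,$$
so its norm is $O(D^{-2})$. Fix a large $D$. By Appendix A, the matrix $F$ is at least $1-o(1)$ on distant patches. Thus $\|\psi\|\le C\|\hat\psi\|_{k_1}$ whenever $\psi$ vanishes on the first $n_0$ sites, for some fixed $n_0$.

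To include the center, take a Schwartz function $\Theta$ with spectrum in $|q|\le k-k_1$ that equals 1 on those sites. A polynomial times a suitable band-limited function will do. Applying the preceding bound to $(1-\Theta)\psi$ gives $\|(1-\Theta)\psi\|\le C\|\hat\psi\|_k$.

This controls $\psi$ outside the fixed finite set where $|\Theta|>1/2$. By uniform separation, it also controls the transform of this outer part, and hence that of the inner part. Finitely many distinct exponentials are linearly independent on a disk, so the inner part is controlled too. Therefore $\|\hat\psi\|_k\ge c$ for every normalized $\psi$, uniformly in $N$.

Since $|\hat\psi|^2\le N$, the disk $q^2\le c'/N$ carries at most half of $\|\hat\psi\|_k^2$ when $c'$ is small. Equation (C1) gives $\gamma\ge c/N$.

**Part (ii).** Take $F$ as above, but dilated to a large bandwidth $K>k$ fixed by the spacing. The matrix $F(\mathbf r_n-\mathbf r_{n'})$ is then diagonally dominant, as in Ingham's inequality. So $|\hat\psi(q_0)|\ge c$ for some $|q_0|\le K$.

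On the complex line through $0$ and $q_0$, the function $\hat\psi(\zeta e)$ is entire and bounded by $\sqrt Ne^{R|\zeta|}$, with $N\le CR^2$. Apply the two-constants theorem to the disk $|\zeta|<2K$ slit along $[k/4,k/2]$. The harmonic measure of the slit is bounded below on $[0,K]$, so $|\hat\psi|\ge e^{-CR}$ at some point of the slit.

Because $|\nabla\hat\psi|\le R\sqrt N$, half of this lower bound persists on a disk of radius $e^{-C'R}$. Equation (C1) proves (ii).

For in-plane dipoles, the power density is
$$\frac{k^2|\hat\psi|^2-|q\cdot\hat\psi|^2}{2\pi\sqrt{k^2-q^2}}\ge\frac{\sqrt{k^2-q^2}}{2\pi}|\hat\psi|^2 .$$
Both arguments apply to each component on a disk of radius slightly below $k$. ∎

## Appendix D: Signs of the curvatures

Put $y=k^2/2\pi^2=2/\rho\lambda^2<1$ and $c_l=4^{-l}\binom{2l}l$. Define
$$S(s)=\sum_{b\ne0}e^{iq\cdot b}|b|_t^{-2s},\qquad Q_G=e^t(q+G)_1^2+e^{-t}(q+G)_2^2 .$$
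The function $V-r^{-3}+k^2/2r$ is continuous. By Eq. (1), its transform is smooth outside $|q|\le k$ and is $O(|q|^{-3})$. The transforms of the $\chi_D$ form an approximate identity. Poisson summation thus gives, up to a real constant,
$$\mathcal E=S(\tfrac32)-\frac{k^2}2S(\tfrac12)-2\pi\sum_{l\ge2}c_lk^{2l}\sum_GQ_G^{1/2-l}-4\pi\sum_{G}\sum_{j\ge1}\Psi_j(Q_G). \tag{D1}$$
Here $\Psi_j(Q)=Qe^{-2jh\kappa}/\kappa$ with $\kappa=\sqrt{Q-k^2}$. The last sum is absent in free space.

At $(0,M)$, the vectors $M+G$ are $\pi(me_1+ne_2)$ with $m,n$ odd. The radial direction makes an angle $\vartheta_0$ with $e_1$ such that $\cos^22\vartheta_0=1/5$. For a vector at angle $\vartheta$ to $e_1$, averaging over the symmetries of the square gives
$$\partial_t^2f(Q)=\omega Q^2f''+Qf',\qquad\partial_{q_1}^2f(Q)=2(Qf''+f'), \tag{D2}$$
where $\omega=\frac15+\frac35\sin^22\vartheta$. On the first shell, $|m|=|n|=1$, we have $\omega=4/5$.

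### 1. The real-space sums

The shell estimate of Appendix B shows that $S(s)$ and its derivatives are entire in $s$. Identities valid for large $s$ therefore continue to all $s$. At $(0,M)$, the classical formula [18] is $S(s)=-4(1-2^{1-s})\zeta(s)\beta(s)$, with $\beta$ the Dirichlet beta function. It gives $S(\frac12)=-1.6155$ and $S(\frac32)=-2.6459$.

Let $S_{\rm sh}(s)$ be the second derivative at $\tau=0$ of $\sum'(-1)^{m+n}[(m+n\tau)^2+n^2]^{-s}$. After symmetrization, each term of $S$ acquires the factor $s(s+1)\sin^22\vartheta-s$ in $S_{\rm sh}$, and the factor $s(s+1)\omega-s$ in $\partial_t^2S$. Hence
$$\partial_t^2S=\tfrac35S_{\rm sh}+\tfrac15s(s-1)S .$$
Poisson summation in $m$ gives series of modified Bessel functions, over $n\ge1$ and odd $j\ge1$:
$$S_{\rm sh}(\tfrac12)=8\pi^2\sum(-1)^{n+1}j^2n^2K_0(\pi jn),$$
$$S_{\rm sh}(\tfrac32)=8\pi^3\sum(-1)^{n+1}j^3nK_1(\pi jn).$$
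At $\pi,2\pi,3\pi$, the function $K_0$ equals $0.02951$, $0.000917$, $0.0000325$, and $K_1$ equals $0.03391$, $0.000987$, $0.0000342$. The terms with $jn\ge4$ add less than $10^{-4}$ to either sum. Therefore
$$1.30<\partial_t^2S(\tfrac12)<1.35,\qquad4.45<\partial_t^2S(\tfrac32)<4.55 .$$

### 2. Free space

Let
$$Z(s)=\sum_{m,n>0\ \rm odd}\Big(\frac{m^2+n^2}2\Big)^{-s}=(1-2^{-s})\zeta(s)\beta(s).$$
Its values at $s=\frac32,\frac52,\frac72,\frac92$ are $1.4599$, $1.0476$, $1.0080$, $1.0015$. We also use $\nabla_q^2S(\frac32)=-S(\frac12)$ and $\nabla_q^2S(\frac12)=2\pi\sum_GQ_G^{-3/2}$.

Equations (D1) and (D2) give
$$A=A_0-\sum_{l\ge1}A_ly^l,\qquad B=B_0-\sum_{l\ge1}B_ly^l .$$
With $s=l-\frac12$, the coefficients are
$$A_0=-\tfrac12S(\tfrac12),\qquad A_l=8\sqrt2\,c_ls^2Z(s+1),$$
$$B_0=\partial_t^2S(\tfrac32),\qquad B_1=\pi^2\partial_t^2S(\tfrac12).$$
For $l\ge2$, separating the first shell and using $\frac15\le\omega\le\frac45$ on the others gives
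$$\frac{s(4s-1)}5-\frac34[Z(s)-1]\le\frac{B_l}{8\sqrt2\pi^2c_l}\le\frac{s(4s-1)}5Z(s).$$
All coefficients are positive, so $A$ and $B$ decrease strictly with $y$. The first coefficients lie in the following intervals.

| $l$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $A_l$ | 0.807–0.808 | 2.06–2.07 | 9.99–10.01 | 22.2–22.3 | 0–38 |
| $B_l$ | 4.45–4.55 | 12.8–13.4 | 48–92 | 155–165 | 0–281 |

From $l=4$ on, the upper bounds grow by a factor less than $1.7$ at each step.

At $y=2/11$, the terms $l=1,2,3$ already sum to more than $0.83$ for $A$ and $4.8$ for $B$. Both curvatures are therefore negative for $2<\rho\lambda^2\le11$.

At $y=1/7$, the complete sums over $l\ge1$ are below $0.59$ and $4.43$. Both curvatures are therefore positive for $\rho\lambda^2\ge14$.

As a check, $A$ vanishes near $y=0.172$, which is a lattice period of $0.293\lambda$. The flat band found numerically in Ref. [3] occurs at $0.294\lambda$.

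### 3. Plates

The function $g_j(Q)=e^{-2jh\kappa}/\kappa$ is log-convex. Its logarithmic slope satisfies
$$\alpha=-\frac{Qg_j'}{g_j}=\frac{jhQ}\kappa+\frac Q{2\kappa^2}\ge h\sqrt Q+\frac12 .$$
Since $\Psi_j=Qg_j$, log-convexity gives
$$\omega Q^2\Psi_j''+Q\Psi_j'\ge[\omega(\alpha^2-2\alpha)+1-\alpha]\,\Psi_j .$$

Let $h\ge0.6$. On the first shell, $\sqrt Q=\pi\sqrt2$, so $\alpha>3.1$ and $\omega=4/5$. On all other shells, $\sqrt Q\ge\pi\sqrt{10}$, so $\alpha>6.4$ and $\omega\ge1/5$. The bracket is positive in both cases. It stays positive when $\omega$ is replaced by 1, which is the combination that enters $A$.

By Eqs. (D1) and (D2), the plates lower both $A$ and $B$. Both therefore remain negative for $2<\rho\lambda^2\le11$, which completes the proof of Eq. (6). ∎
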